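# The alternating surgeries on knots in $S^1\times S^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsukamoto showed that almost alternating diagrams of split links are simplified by untongue moves. We use this move on spatial graphs to characterize the alternating links whose double branched covers are integral surgeries on knots in $S^1\times S^2$, or more generally in $Y\#(S^1\times S^2)$. The criterion is a condition on an electrical current in the Tait graph. As a corollary we decide when such a cover is the top of a ribbon cobordism with one 1-handle.

## 1. Introduction

Does an alternating diagram show when its link is one band move away from a split link? The band may be arbitrarily complicated. A band move changes the double branched cover $\Sigma(L)$ by an integral surgery, and the cover of a split link contains a non-separating sphere. We answer the resulting question about $\Sigma(L)$ completely.

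The starting point is classical.

**Theorem 1** (Bankwitz [Ba], Crowell [Cr], Murasugi [Mu]). *A connected alternating diagram does not represent a split link. A reduced one with at least one crossing does not represent the trivial knot.*

A band inside one region of an alternating diagram produces at worst an almost alternating diagram. Such diagrams are covered by the next theorem. There a *flyped tongue* is a pair of crossings, one of them the dealternator, which lie in a triangle of each Tait graph.

**Theorem 2** (Tsukamoto [Ts1, Ts2]). *A prime, strongly reduced almost alternating diagram of a split 2-component link or of the trivial knot has a flyped tongue.*

McCoy [Mc] extended the knot case to arbitrary unknotting crossing changes. For arbitrary surgeries from $S^1\times S^2$, the answer is known when $L$ is a 2-bridge link.

**Theorem 3** (Lisca [Li]; Rasmussen, see [Gr2, BBL]). *A lens space is an integral surgery on a knot in $S^1\times S^2$ if and only if it belongs to Lisca's list of lens spaces bounding rational homology balls.*

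See also [GLL] for simple knots of genus zero in lens spaces. Beyond lens spaces there are necessary conditions [AGL, GO] and families of examples, among them the asymmetric knots of Baker and Luecke [BL].

Let $G$ be the Tait graph of a reduced alternating diagram, and regard each edge as a unit resistor. Take two distinct oriented edges $e_1,e_2$. Feed in a unit current at the tail of each, and take out a unit current at the head of each. Let $s_e$ be the resulting current in an edge $e$, and put $s_i=s_{e_i}$. We call the pair *critical* if
$$s_1>0,\qquad s_2>0,\qquad s_1+s_2=1,\qquad \sum_{e\ne e_1,e_2}|s_e|<2 .$$
Its *order* is the least common denominator of the $s_e$.

The *winding number* of a knot in $Y\#(S^1\times S^2)$ is the absolute value of its algebraic intersection number with $\{*\}\times S^2$. Our main theorem is as follows.

**Theorem 4.** *Let $L$ be a non-split alternating link, let $G$ be the Tait graph of a reduced alternating diagram of $L$, and let $w\ge2$. The following are equivalent.*

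1. *For some closed 3-manifold $Y$, the cover $\Sigma(L)$ is an integral surgery on a knot of winding number $w$ in $Y\#(S^1\times S^2)$.*
2. *$G$ has a critical pair of order $w$.*
3. *Statement (1) holds with $Y=\Sigma(L')$ for a non-split alternating link $L'$.*

*In this case $\det L=w^2\det L'$. Given any $Y$ as in (1), we can choose $L'$ so that $\Sigma(L')$ has the same correction terms as $Y$.*

### 1.1. Surgeries from $S^1\times S^2$

The determinant of an alternating link counts the spanning trees of its Tait graph. So $\det L'=1$ only if $L'$ is trivial, and we obtain the following.

**Corollary 1.1.** *Let $L$ be a non-trivial, non-split alternating link. Then $\Sigma(L)$ is an integral surgery on a knot in $S^1\times S^2$ if and only if $G$ has a critical pair of order $\sqrt{\det L}$.* □

This can be tested in polynomial time, by solving one linear system for each pair of oriented edges.

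For example, the Tait graph of $10_{123}$ is the wheel with five spokes. A spoke and the opposite rim edge carry currents $5/11$ and $6/11$, and the other edges carry $20/11$ in total. So the pair is critical of order $11=\sqrt{121}$.

### 1.2. Ribbon cobordisms and band sums

A rational homology cobordism is *ribbon* if it is built from 1- and 2-handles. Greene and Owens [GO, Conjecture 8] conjectured that the bottom of a ribbon cobordism to the cover of an alternating link is again such a cover. Theorem 4 proves this up to correction terms when there is one 1-handle.

**Corollary 1.2.** *There is a ribbon cobordism with one 1-handle from some $Y$ with $|H_1(Y)|<\det L$ to $\Sigma(L)$ if and only if $G$ has a critical pair. Every such $Y$ has the correction terms of the cover of an alternating link.* □

**Corollary 1.3.** *Let a non-split alternating link $L$ be a band sum of $L_1$ and $L_2$, with $\det L\neq\det L_1\det L_2$. Then $G$ has a critical pair, and $\Sigma(L_1\#L_2)$ has the correction terms of the cover of an alternating link. In particular, an alternating ribbon knot of fusion number one has a critical pair of order $\sqrt{\det L}$.* □

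Owens and Swenton [OSw] conjectured that their algorithm, which is based on Tsukamoto's moves, finds a ribbon disk for every alternating knot of fusion number one. We do not prove that conjecture. Our surgery curve need not be the lift of an arc, so we do not claim the converse of Corollary 1.3. Nor do we treat cobordisms with several 1-handles.

### 1.3. Organization of the paper

Section 2 collects the results we quote. In Section 3 we obtain a critical pair from a surgery. In Section 4 we move a critical pair into one of two standard positions. In Section 5 we associate a 3-manifold with a signed spatial graph, and we show that a standard pair gives a surgery to the manifold of a graph with one negative edge. In Section 6 we simplify that graph by untongue moves. Section 7 completes the proof.

## 2. Preliminary

### 2.1. Currents in a plane graph

Let $G=(V,E)$ be a connected plane graph with oriented edges. Give $\mathbb R^E$ the standard inner product. For a function $h$ on $V$, put $(dh)_e=h(\text{tail})-h(\text{head})$.

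Let $C$ be the space of all $dh$, and let $F=C^\perp$ be the space of flows. The flows are the differences of functions on the faces. Thus passing to the dual graph $G^*$ exchanges $C$ and $F$.

Let $\pi$ be the orthogonal projection to $C$, and put $\Lambda=C\cap\mathbb Z^E$. Then $\Lambda^*=\pi(\mathbb Z^E)$ and
$$\Lambda^*/\Lambda\cong\mathbb Z^E/\big(\Lambda\oplus(F\cap\mathbb Z^E)\big).$$

The current in the definition of a critical pair is $s=\pi(e_1+e_2)$, and $|s|^2=s_1+s_2$. The order of the pair is the order of $s$ in $\Lambda^*/\Lambda$. The flow $t=e_1+e_2-s$ takes the values $s_2,s_1$ on $e_1,e_2$ and equals $-s$ elsewhere. Hence a critical pair of $G$ is also critical in $G^*$.

We use the following standard facts about a current $s=dh$, in the spirit of [BSST].

- Each component of $\{h>y\}$ contains a source, and each component of $\{h<y\}$ contains a sink.
- The current is a weighted sum of descending paths from sources to sinks.
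- The total current $\sum|s_e|$ equals the weighted sum of the lengths of these paths. It also equals the integral over $y$ of the number of edges crossing the level $y$.

Two graphs are *2-isomorphic* if a bijection of their oriented edges identifies their spaces $C$. This allows us to reattach blocks, to interchange two edges forming a cut, and to move a subgraph attached at two vertices into another face. Alternating links with 2-isomorphic Tait graphs have orientation-preservingly diffeomorphic covers [Gr1].

### 2.2. Correction terms

We write $d$ for the Ozsváth–Szabó correction term. It is invariant under $\mathrm{spin}^c$ rational homology cobordism [OS1].

**Proposition 2.1** ([OS2, §3]). *The cover $\Sigma(L)$ is an L-space. We have $H_1(\Sigma(L))=\Lambda^*/\Lambda$, with linking form $\pm x\cdot y \bmod 1$. The $\mathrm{spin}^c$ structures are the classes of characteristic vectors of $\Lambda$ in $\Lambda^*$ modulo $2\Lambda$, and a homology class $a$ acts by adding $2a$. For one orientation of $\Sigma(L)$,*
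$$d(\mathfrak s)=\min_{\chi\in\mathfrak s}\frac{|\chi|^2-\operatorname{rank}\Lambda}{4}.$$

Replacing $G$ by $G^*$ reverses the sign of $d$, compatibly with the action of $\mathbb Z^E$ [Gr1, §3].

**Proposition 2.2** (Ni–Wu [NW, Theorem 1.1]). *Let $\kappa$ be a knot in a rational homology sphere, with meridian $\mu$ and rational Seifert surface $R$. For every $\mathfrak s$,*
$$d(\mathfrak s+[\kappa])-d(\mathfrak s)\le 1-\frac{\chi(R)}{|\partial R\cdot\mu|}.$$

**Proposition 2.3** (Rasmussen–Rasmussen [RR, §7.2, Proposition 7.8]). *If a knot in $Y\#(S^1\times S^2)$ has an L-space surgery, then its exterior is a generalized solid torus. In particular, if the rational longitude has order $w$, then $w$ parallel copies of it bound a planar surface in the exterior.*

## 3. A surgery curve and a critical pair

In this section we assume statement (1) of Theorem 4. Let $\kappa\subset\Sigma(L)$ be the dual knot, and put $a=[\kappa]$.

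The meridian of the original knot has order $w$ in the homology of the exterior, and it is a longitude of $\kappa$. Hence $a$ has order $w$ and self-linking number $0$, and $\det L=w^2|H_1(Y)|$. Propositions 2.2 and 2.3 give
$$d(\mathfrak s+a)-d(\mathfrak s)\le 2-\frac2w\qquad\text{for every }\mathfrak s. \tag{3.1}$$

**Proposition 3.1.** *The class $a$ is represented by $e_1+e_2$ for a critical pair $e_1,e_2$.*

*Proof.* Represent $a$ by $P_0\in\mathbb Z^E$. Write $\pi P_0=dh_0$, and write the flow $P_0-\pi P_0$ as the difference of a function $k_0$ on the faces. Let $\theta_e\in[0,1)$ be the fractional part of $(\pi P_0)_e$, and put
$$\Theta=\sum_e\theta_e(1-\theta_e).$$

For $x,y\in\mathbb R/\mathbb Z$, let $s\in C$ be the difference of the fractional part of $h_0-y$. Let $t\in F$ be the difference of the fractional part of $k_0-x$. Then $P=s+t$ is integral and represents $a$.

Since $|s_e|,|t_e|<1$, we have $P_e\in\{0,\pm1\}$. Moreover $s_e$ has the sign of $P_e$ whenever $P_e\ne0$. Therefore $\sum_{P_e\ne0}|s_e|=P\cdot s=|s|^2$, and
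$$\sum_{P_e=0}|s_e|=\sum_e|s_e|(1-|s_e|)=\Theta. \tag{3.2}$$

**Claim 1.** *We have $\Theta<2$.*

*Proof.* Choose $O\in\{\pm1\}^E$ with $O_e=-P_e$ where $P_e\ne0$, and with $O_es_e\ge0$ elsewhere. Then $O+2P$ also lies in $\{\pm1\}^E$.

The projection of any vector of $\{\pm1\}^E$ is characteristic and has minimal norm in its class. Indeed, for $z\in\Lambda$,
$$|\pi O+2z|^2-|\pi O|^2=4\sum_e z_e(z_e+O_e)\ge0 .$$
So for $\mathfrak s=[\pi O]$, Proposition 2.1 and (3.2) give
$$d(\mathfrak s+a)-d(\mathfrak s)=O\cdot s+|s|^2=\sum_{P_e=0}|s_e|=\Theta .$$
The claim follows from (3.1). □

As $y$ varies, $s_e$ equals $\theta_e$ on a set of measure $1-\theta_e$, and equals $\theta_e-1$ on the rest. Hence the mean of $|s|^2$ over $y$ is $\Theta$. Likewise the mean of $|t|^2$ over $x$ is $\Theta$.

Both $|s|^2$ and $|t|^2$ are integers, because $a$ has self-linking number $0$. They are positive, because $a\ne0$. By Claim 1 we can choose $y$ and $x$ with $|s|^2=|t|^2=1$. Then $|P|^2=2$, so $P=e_1+e_2$ after reorienting edges. This pair is critical by (3.2) and Claim 1. □

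**Lemma 3.2.** *The set $\mathrm{Spin}^c(Y)$ with its correction terms is identified with*
$$\{\mathfrak s\in\mathrm{Spin}^c(\Sigma(L)): d(\mathfrak s+a)\equiv d(\mathfrak s)\bmod 2\}\big/\langle a\rangle .$$

*Proof.* Let $W$ be the rational homology cobordism from $Y$ to $\Sigma(L)$ given by the 1-handle and the 2-handle. Then
$$H^3(W,Y)=0,\qquad H^2(W,Y)\cong\mathbb Z/w,\qquad H^2(W,\Sigma(L))=0 .$$
So each $\mathrm{spin}^c$ structure on $Y$ has $w$ extensions to $W$. Their restrictions to $\Sigma(L)$ form one orbit of $\langle a\rangle$, on which $d$ is constant and equal to the correction term of $Y$.

In this way we obtain $\det L/w$ structures on $\Sigma(L)$, all in the displayed set. By Proposition 2.1, replacing $\mathfrak s$ by $\mathfrak s+b$ changes $\frac12(d(\mathfrak s+a)-d(\mathfrak s))$ by $\pm a\cdot b$ modulo $1$. Since $a$ has order $w$, the set has exactly $\det L/w$ elements. □

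## 4. A critical pair in a plane graph

Let $e_1,e_2$ be a critical pair in a connected plane graph $G$. Let $e_i$ run from $u_i$ to $v_i$. Write $s=dh$, and let $\Theta<2$ be the total current in the other edges.

We say that the pair is in *standard position* if one of the following holds, possibly after exchanging the indices or reversing both edges.

- **(S1)** $v_1=u_2$.
- **(S2)** The four ends are distinct, and some edge $A$ joins $u_1$ to $v_2$ and is next to $e_2$ in the cyclic order at $v_2$.

By symmetry, it is enough in (S2) that $A$ be next to $e_1$ at $u_1$.

**Lemma 4.1.** *If the four ends are distinct and an edge $A$ joins $u_1$ to $v_2$, then $\sigma=h(u_1)-h(v_2)\le\min(s_1,s_2)$.*

*Proof.* If $\sigma>s_2$, then $h(u_1)>h(u_2)$, so $h$ is maximal at $u_1$. All current at $u_1$ is then outgoing, and $1\ge s_1+\sigma$. This is a contradiction. The other inequality is symmetric. □

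**Proposition 4.2.** *The pair is in standard position in some plane graph which is 2-isomorphic to $G$ or to $G^*$.*

*Proof.* We use induction on the number of edges. If $e_1$ and $e_2$ lie in different blocks, we reattach the blocks to get (S1). Otherwise $s$ vanishes outside their common block, and the other blocks can be reattached anywhere. So we may assume that $G$ is 2-connected. It has at least three edges, since $s_1+s_2=1$.

Call an edge other than $e_1,e_2$ a *parallel mate* of $e_i$ if it has the same ends as $e_i$. Call it a *series mate* of $e_i$ if it forms a cut with $e_i$. By 2-connectivity, $e_i$ cannot have mates of both kinds.

*Case 1: one edge, say $e_1$, has a series mate $B$, and $e_2$ has a parallel mate $B'$.*

After a 2-isomorphism, $e_1$ and $B$ form a directed path through a vertex of degree two. Orient $B'$ like $e_2$. Since $t=e_1+e_2-s$ is a flow, $s_B=-s_2$. Also $s_{B'}=s_2$.

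Let $G_1$ be obtained by contracting $B$ and deleting $B'$. Restrict $s$ and $t$ to $G_1$, and then reset $s_{e_1}$ and $t_{e_2}$ to $s_1-s_2$. This gives an element $s'$ of $C(G_1)$ and a flow $t'$, with $s'+t'=s_1(e_1+e_2)$. So the current of the pair in $G_1$ is $s'/s_1$.

The squares of the entries of $s'$ off the pair sum to $2s_2(s_1-s_2)$, so $s_1\ge s_2$. If $s_1=s_2$, then $s'$ is supported on $e_2$. Then $\{e_2,B'\}$ is a cut of $G$, which is impossible. Hence $s_1>s_2$. Since $(\Theta-2s_2)/s_1<2$, the pair is critical in $G_1$.

Put the pair in standard position by induction. Then subdivide $e_1$ and double $e_2$, or do the opposite if we have passed to the dual. We can insert the new edges away from the incidences required in (S1) or (S2). This finishes Case 1.

*Case 2: Case 1 does not apply.*

After passing to $G^*$ if necessary, there are no parallel mates. We may assume that (S1) fails, so that no $u_i$ equals any $v_j$.

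**Claim 2.** *After exchanging the indices if necessary, there are a descending edge $A$ from $u_1$ to $v_2$ and a descending path $\Pi$ of length at most two from $u_2$ to $v_1$. Together with $e_1$ and $e_2$ they form a cycle $Z$.*

*Proof.* In $G-e_1-e_2$, the current has supplies $s_2,s_1$ at $u_1,u_2$ and demands $s_2,s_1$ at $v_1,v_2$. Decompose it into paths. Their total weight is $1$ and their mean length is $\Theta<2$.

Paths from $u_i$ to $v_i$ have length at least two. The paths from $u_1$ to $v_2$ have the same total weight as those from $u_2$ to $v_1$. So there are paths of these last two types whose lengths sum to at most three.

The four ends are distinct, and the middle vertex of $\Pi$ is none of them. Otherwise there would be a parallel mate. □

Put $\sigma=s_A>0$. By Lemma 4.1 we have $h(v_1)\le h(v_2)<h(u_1)\le h(u_2)$. The three successive intervals have lengths $s_1-\sigma$, $\sigma$ and $s_2-\sigma$.

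Let $n(y)$ be the number of edges other than $e_1,e_2$ which cross the level $y$. If $n\ge2$ on the two outer intervals and $n\ge4$ on the middle one, then $\Theta\ge2$. So by symmetry, one of the following holds for a generic level $y$.

*(a) The level $y$ lies in the middle interval, and $n(y)\le3$.*

The cut $K$ at this level meets $Z$ in $e_1$, $A$, $e_2$ and one edge $A'$ of $\Pi$, in this cyclic order. It has at most one further edge. Choose a side of $Z$ containing no edge of $K$.

Every face has an even number of edges in $K$. Suppose that the face at $A$ on the chosen side contains neither $e_1$ nor $e_2$. Then it contains $A'$, and a different face on that side contains $e_1$ and $e_2$. This contradicts planarity.

So $A$ shares a face with $e_1$ or with $e_2$. Faces are bounded by cycles, so $A$ is next to that edge at their common vertex. Thus (S2) holds.

*(b) The level $y$ lies in the lowest interval, and $n(y)\le 1$.*

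Then an edge $B$ of $\Pi$ is a series mate of $e_1$. If $B$ is incident to $u_2$, interchanging $e_1$ and $B$ gives (S1).

Otherwise $\Pi$ is a path $u_2,z,v_1$, the edge $B$ joins $z$ to $v_1$, and $v_1$ has degree two. We call $u_1,v_2,u_2,z$ the *terminals*. They lie on $Z$ in this order.

It suffices to arrange that some terminal has no edges on one side of $Z$. For $u_1$ or $v_2$, this gives (S2) at once. For $u_2$ or $z$, it gives (S2) after interchanging $e_1$ and $B$, with the edge $u_2z$ in the role of $A$.

Consider the bridges of $Z$, that is, its chords and the components of $G-V(Z)$ with their attaching edges. A bridge attached only at two consecutive terminals can be moved to either side of $Z$. So if our aim cannot be achieved, then on each side every terminal meets a bridge which contains two opposite terminals.

Distinct bridges on one side cannot contain different opposite pairs. Hence each side contains a connected subgraph $J$, with no edge in $Z$, which contains all four terminals.

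**Claim 3.** *The total current in each such $J$ is at least $\max(s_1,s_2)$.*

*Proof.* It is at least $h(u_2)-h(v_2)=s_2$.

The intervals $(h(v_2),h(u_1))$ and $(h(z),h(u_2))$ have lengths $\sigma$ and $s_1-\sigma$. A level in either interval is crossed by $J$. A level in both is crossed at least twice. Otherwise $J$ would contain disjoint paths from $u_1$ to $u_2$ and from $v_2$ to $z$, on the same side of $Z$. So the total is also at least $s_1$. □

The edges of $A$ and $\Pi$ carry total current $1$. By Claim 3, we get $\Theta\ge1+2\max(s_1,s_2)\ge2$. This is a contradiction, and the proposition follows. □

## 5. The manifold of a signed spatial graph

Let $\Gamma$ be a graph in $S^3$ whose edges have signs $\pm1$. Remove a small open ball around each vertex, and double the resulting manifold. The double is a connected sum of copies of $S^1\times S^2$.

Each edge $e$ doubles to a knot $\hat e$. It has a canonical framing, namely the double of any framing of $e$. Let $Y(\Gamma)$ be the result of surgery on all the $\hat e$, with the signs as coefficients. This is a form of surgery on a chainmail link; compare [Ag].

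**Lemma 5.1.**

1. *For an edge $e$ which is not a loop, changing its coefficient to $0$ gives $Y(\Gamma/e)$.*
2. *If $\Gamma\subset S^2$, then $Y(\Gamma)$ is the double branched cover of the link with signed Tait graph $\Gamma$. The same holds locally, for a ball which meets $\Gamma$ within a disk and the tangle determined by that part of $\Gamma$.*
3. *For the Tait graph of an alternating link, a knot doubling an arc from a vertex $u$ to a vertex $v$ represents the class in $\Lambda^*/\Lambda$ of any path from $u$ to $v$, up to a uniform sign.*

*Proof.* (1) Filling along the canonical longitude amounts to folding the boundary torus of the exterior of $\hat e$ onto an annulus. This gives the double with the tube around $e$ removed from each half.

(2) Compose the exchange of the two halves with the reflection in $S^2$. The quotient by this involution is $S^3$, branched over one circle for each vertex. Each $\hat e$ covers an arc joining these circles. By the Montesinos trick, $\pm1$-surgery on it adds a half-twisted band.

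(3) The double is $0$-surgery on the vertex circles, with one of them omitted. A doubled arc links its two end circles with opposite signs. Blowing down the knots $\hat e$ gives the Goeritz presentation of Proposition 2.1. □

We fix the orientation convention so that $Y(G)=\Sigma(L)$.

### 5.1. Cone graphs

A *cone graph* has an *apex* $v$ at the centre of the upper ball bounded by $S^2$. The rest of the graph lies on $S^2$, except that the edges at $v$ are radii.

Parallel radial edges are drawn side by side. Their order does not affect $Y(\Gamma)$, since they double to parallel curves. Small trivial loops at $v$ are allowed.

Any loopless plane graph is isotopic to a cone graph, with any chosen vertex as apex. Cone graphs are closed under deletion and contraction of edges. Every cycle in a cone graph bounds a disk whose interior misses the graph: we cone the cycle to $v$ if it contains $v$, and to the centre of the lower ball otherwise.

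Let $X$ span a connected subgraph not containing $v$. Cone this subgraph to the centre of the lower ball, and take a regular neighborhood. This is a ball $N(X)$ whose boundary meets $\Gamma$ once in each edge leaving $X$.

The next lemma is Tsukamoto's untongue move, preceded by a flype. No planarity of $\Gamma$ is needed.

**Lemma 5.2.** *Let $\Gamma$ be a cone graph and $\delta$ a negative edge at the apex. Let $A,B,B'$ be distinct positive edges. Suppose that $\{\delta,A,B'\}$ is a triangle, and that $\{\delta,A,B\}$ is a cut with connected sides. Then $Y(\Gamma)\cong Y(\Gamma/B-B')$.*

*Proof.* The triangle contains the apex, so it bounds a disk $\Delta$ which is the cone over its opposite edge. Let $X$ be the side of the cut not containing the apex. The sphere $\partial N(X)$ meets $\Delta$ in one arc. This arc cuts off the corner at the common end $p$ of $\delta$ and $A$.

Pull this corner off $p$. We get a new vertex $p'$, incident to $\delta$, to $A$, and to a short new edge $B_0=pp'$. Give $B_0$ the coefficient $0$. By Lemma 5.1(1) the manifold is unchanged.

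Push the sphere across the corner, so that it meets the graph only in $B_0$ and $B$. In one half of the double it gives an annulus bounded by meridians of $\hat B_0$ and $\hat B$. A twist along this annulus changes their coefficients from $(0,1)$ to $(1,0)$. Thus $B$ is contracted and $B_0$ becomes a positive edge.

A neighborhood of $\Delta\cup B_0$ is planar, so Lemma 5.1(2) applies to it. Let $q$ and $q'$ be the other ends of $\delta$ and $A$. A Reidemeister move of type III replaces the star at $p'$ by a negative edge $pq$, a positive edge $pq'$ and a negative edge $qq'$. The last edge cancels $B'$ by a move of type II. What remains is $\Gamma/B-B'$. □

### 5.2. The surgery given by a standard pair

Let $\Gamma$ be a cone graph with apex $v$ and exactly one negative edge $\delta=uv$. Suppose that $\Gamma^+=\Gamma-\delta$ is connected. We call $\Gamma$ *admissible* if there are $N>0$ and a current $dh$ in $\Gamma^+$, of value $N$ from $u$ to $v$, with the following properties.

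- **(A1)** $h(u)=N$ and $h(v)=0$.
- **(A2)** The total current is less than $3N$.
- **(A3)** The subgraph spanned by $h^{-1}(0)$ is abstractly planar.

**Proposition 5.3.** *Let $e_1,e_2$ be a critical pair in standard position in a loopless plane graph $G$. Then $Y(G)$ contains a knot $\kappa$, representing $\pm(e_1+e_2)$, on which an integral surgery gives $Y(\Gamma)$ for an admissible graph $\Gamma$.*

*Proof.* In case (S1), take $v=v_2$ as apex and add a negative radial edge $\delta$ to $u=u_1$. Put $\kappa=\hat\delta$. The current $s$ has $N=1$ and total $1+\Theta<3$. Condition (A3) holds because $\Gamma^+=G$ is planar.

In case (S2), take $v=v_1$ as apex and put $u=u_2$. Draw an edge $c_1=u_1u_2$ on $S^2$, so that it cuts off the corner between $A$ and $e_2$. Add radial edges $c_2=v_1v_2$ and $\delta=v_1u_2$. Define
$$\Gamma=G-\{e_1,A,e_2\}+\{c_1,c_2,\delta\},$$
where $\delta$ is negative and $c_1,c_2$ are positive. In the planar case this replacement is a band of length two in the sense of [OSw].

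The cone over the triangle $A,e_2,c_1$ is a tetrahedron whose interior misses the graph. We regard it as a thickened disk bounded by $e_1,A,e_2,\delta$, with the diagonals $c_1,c_2$ on its two sides.

The double of the disk is a sphere with four holes, bounded by $\hat e_1,\hat A,\hat e_2,\hat\delta$. It contains $\hat c_1$ and $\hat c_2$ as curves meeting twice, and it induces the canonical framings. Surgery with coefficient $\pm1$ on a curve in a level of the thickened surface is a regluing by a Dehn twist.

The lantern relation gives a curve $\kappa$, separating $\hat e_1,\hat e_2$ from $\hat A,\hat\delta$, such that
$$T_{e_1}T_AT_{e_2}T_\kappa^{-1}=T_\delta^{-1}T_{c_1}T_{c_2}.$$
Such a curve exists for either order of $c_1$ and $c_2$. Hence an integral surgery on $\kappa\subset Y(G)$ gives $Y(\Gamma)$, and $[\kappa]=\pm(e_1+e_2)$.

We keep the potential $h$, normalized by $h(v_1)=0$. By Lemma 4.1, the edge $c_1$ carries $s_2-\sigma\ge0$ from $u_2$ to $u_1$, and $c_2$ carries $s_1-\sigma\ge0$ from $v_2$ to $v_1$.

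The divergence at $u_1$ and at $v_2$ is now $0$. So $dh$ is a current of value $N=1-\sigma=h(u_2)$ from $u_2$ to $v_1$. In particular $\Gamma^+$ is connected. The total current is
$$\Theta-|\sigma|+(s_1-\sigma)+(s_2-\sigma)\le\Theta+1-3\sigma<3N .$$

Finally, $u_1$ does not lie at level $0$. So if $c_2$ lies at that level, we may replace it by the path $e_1\cup A$. This embeds the subgraph at level $0$ in $G$, and (A3) follows. □

## 6. The reduction of an admissible graph

**Proposition 6.1.** *If $\Gamma$ is admissible, then $Y(\Gamma)\cong\Sigma(L')\#(S^1\times S^2)$ for a non-split alternating link $L'$.*

*Proof.* We use induction on the number of edges. By the maximum principle $0\le h\le N$. Moreover $u$ and $v$ are the only vertices at levels $N$ and $0$ which meet an edge carrying current.

First suppose that a positive edge $e$ joins $u$ to $v$. It carries the whole current. So $\Gamma^+-e$ has two components $\Gamma_1$ and $\Gamma_2$, lying at levels $N$ and $0$.

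The surgeries on the parallel curves $\hat e$ and $\hat\delta$ cancel. The sphere $\partial N(\Gamma_1)$ separates $\Gamma_1$ from $\Gamma_2$. Hence
$$Y(\Gamma)\cong Y(\Gamma_1)\#Y(\Gamma_2)\#(S^1\times S^2).$$

The graph $\Gamma_1$ lies on $S^2$. The graph $\Gamma_2$ is abstractly planar by (A3), and each of its cycles bounds a disk whose interior misses it. By a theorem of Wu [Wu], such a graph lies on an embedded sphere. All edges of $\Gamma_1$ and $\Gamma_2$ are positive. So Lemma 5.1(2) gives the conclusion, with $L'$ a connected sum of two alternating links.

Next suppose that there is no such edge. Then every edge carries less than $N$. By (A2), there is a descending path of length two from $u$ to $v$. Also by (A2), some generic level is crossed by exactly two edges. The two sides of this level are connected.

The path and the level have exactly one edge $A$ in common. Let $B'$ be the other edge of the path, and let $B$ be the other edge crossing the level. If $A$ carries $N-b$, then $B$ and $B'$ both carry $b$, where $0<b<N$.

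By Lemma 5.2, it suffices to prove the following.

**Claim 4.** *The graph $\Gamma/B-B'$ is admissible.*

*Proof.* Its positive part is connected, since $B'$ carries neither $0$ nor $N$ and so is not a bridge.

Let $U$ be the set of vertices above the chosen level. Lower $h$ by $b$ on $U$. The two ends of $B$ now have the same potential, so we get a function on $\Gamma/B$.

Its differences are obtained from the old current by subtracting $b$ along the path $A\cup B'$. So on $\Gamma^+/B-B'$ they form a current of value $N-b$, and (A1) holds.

The edge $A$ is incident to $u$ or to $v$. So its new current $N-2b$ is non-negative, by the maximum principle. The total current therefore drops by exactly $3b$, and (A2) holds.

The new vertices at level $0$ form the set $U_b=\{x\in U:h(x)=b\}$, which spans a subgraph $J$ of $S^2$. The subgraph $J$ can be attached to the old level $0$ in only two ways. The upper end $p$ of $B$ may be identified with $v$, and $A$ may join a vertex $x$ of $J$ to $v$.

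So the new subgraph at level $0$ is planar unless both occur. If both occur, it is the one-point union of the old subgraph and $J+xp$.

In the old graph, $x$ and $p$ emit current, so each has a strictly ascending path to $u$. These paths lie on $S^2$ and meet $J$ only in their initial vertices. Hence $J+xp$ is planar, and (A3) holds. □

This completes the induction. □

## 7. Proof of Theorem 4

Clearly (3) implies (1), and (1) implies (2) by Proposition 3.1.

Assume (2). A 2-isomorphism does not change $\Sigma(L)$. Passing to the dual graph amounts to taking the mirror image of $L$, which does not affect (3). So by Proposition 4.2 we may assume that the critical pair is in standard position.

By Propositions 5.3 and 6.1, the cover $\Sigma(L)$ contains a knot $\kappa$, representing $\pm(e_1+e_2)$, with an integral surgery to $\Sigma(L')\#(S^1\times S^2)$. As at the beginning of Section 3, the winding number of the dual knot is the order $w$ of $[\kappa]$, and $\det L=w^2\det L'$. This proves (3).

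Finally, let $Y$ be as in (1), and apply this construction to the critical pair given by Proposition 3.1. By Lemma 3.2, the correction terms of $Y$ and of $\Sigma(L')$ are obtained by the same rule from the correction terms of $\Sigma(L)$ and the subgroup generated by $e_1+e_2$. By Section 2.2, these data are preserved by 2-isomorphism, and duality changes only the sign corresponding to the mirror image. Hence $Y$ and $\Sigma(L')$ have the same correction terms. □
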